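\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Wo}{\mathring{W}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Higher order systems]{A short proof of the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
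\subjclass[2020]{35K52, 35J58}
\keywords{higher order systems, Dirichlet problem, BMO coefficients, reverse H\"older inequality}

\begin{abstract}
We give a short proof of the theorems of Dong and Kim on the $L_p$-solvability, $1<p<\infty$, of parabolic and elliptic systems of order $2m$ whose leading coefficients are measurable in time and have small mean oscillations in space. The proof covers divergence and non-divergence form, in the whole space, on a half space, and on a bounded domain. Its main step is an estimate for homogeneous systems with coefficients depending only on time: all derivatives of order $2m$ of a solution belong to every $L_s$, $s<\infty$, up to a flat boundary. We obtain this from the $L_2$-theory and the spectral theorem in the normal variable. No mean oscillation estimate of solutions is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

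\section{Introduction}

This paper concerns the $L_p$-theory of higher order systems whose complex leading coefficients satisfy the Legendre--Hadamard condition, have no regularity in time, and have small mean oscillations in space. Dong and Kim \cite{DK} proved that such systems are uniquely solvable for every $p\in(1,\infty)$ in the whole space and, with the Dirichlet condition, on a half space and on a bounded domain. We give a shorter proof of these results under the same hypotheses.

To write divergence and non-divergence systems in one formula, let
$$
k\in\{m,2m\},\qquad l=2m-k,\qquad
\cL u=\sum_{|\alpha|\le l,\ |\beta|\le k}D^\alpha(A^{\alpha\beta}D^\beta u).
$$
Here $u$ takes values in $\bC^n$ and the $A^{\alpha\beta}(t,x)$ are complex $n\times n$ matrices. The parabolic system is
\begin{equation}\label{eq:main}
u_t+(-1)^m\cL u+\lambda u=\sum_{|\alpha|\le l}D^\alpha f_\alpha .
\end{equation}
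It is in divergence form if $k=m$ and in non-divergence form if $k=2m$.

The main difficulty lies in systems on the half space $\{x_1>0\}$ with \emph{simple} coefficients, that is, with leading coefficients depending only on $t$ and no lower-order terms. The proof in \cite{DK} follows the method of Krylov \cite{Kr}, which requires the mean oscillations of the highest derivatives of a solution $v$ of the homogeneous system to decay on small cylinders. This cannot be expected of $D_1^{2m}v$: on the boundary, the system expresses this derivative through the others with coefficients that are only measurable in $t$. Dong and Kim therefore prove one family of mean oscillation estimates for tangential derivatives and a second family, for a special operator, for normal derivatives. They then couple the two by interpolation. This is done for each of the two forms. For non-divergence systems with $p\le2$, the estimates are derived once more with $L_q$ in place of $L_2$.

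We replace all these estimates, and their interior counterparts, by the inequality
\begin{equation}\label{eq:key}
\sum_{j\le 2m}\|D^jv\|_{L_s(Q_1)}\le N\|v\|_{L_2(Q_2)},\qquad 2\le s<\infty,
\end{equation}
where $Q_1\subset Q_2$ are concentric cylinders which may be cut by the boundary. The inequality itself is known: Dong and Zhang \cite[Section 4.2]{DZ} deduce it from the theorems of \cite{DK}. Our point is that it has a short proof which uses no $L_p$-theory, and that the theorems follow from it. Tangential derivatives of $v$ are again solutions, so every term of the system containing one may be treated as a lower-order term. What remains is a system in $(t,x_1)$ whose right-hand side has one derivative in $x_1$ to spare. The spectral theorem for $(-1)^mD_1^{2m}$ turns it into a family of ordinary differential systems. The right-hand side satisfies no boundary condition, so only half of the spare derivative can be used. In one dimension, half a derivative is enough to pass from $L_2$ to every $L_s$, $s<\infty$.

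A level set argument leads from \eqref{eq:key} to the estimates for $p>2$. Since only $\|v\|_{L_2}$ appears on the right of \eqref{eq:key}, the same argument applies to the adjoint of the solution operator, even in the non-divergence case. The range $p\le2$ then follows by duality and interpolation, with no further regularity theory. Existence is obtained along the way, so we do not need the classical $L_p$-theory for constant coefficients either.

Second order equations with VMO coefficients were first treated by singular integrals and commutators; see \cite{CFL,BC}. Coefficients measurable in time and VMO in space were introduced in \cite{Kr}, and the later development is surveyed in \cite{Do}. For higher order systems, weighted estimates are proved in \cite{DK18}, using the results of \cite{DK}. Divergence systems on Reifenberg flat domains, which we do not consider, are studied in \cite{DK11,CK}. The paper \cite{GV} treats the whole space with coefficients uniformly continuous in $x$, and \cite{DG} treats general boundary conditions with coefficients that are VMO in time as well. For the non-divergence Dirichlet problem in the present generality, we know of no earlier proof other than that of \cite{DK}.

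Several parts of our argument are borrowed. The $L_2$-estimate (Lemma \ref{lem:L2}), its localization, and the regularized flattening of the boundary follow Sections 6, 4, and 10 of \cite{DK}. Lemma \ref{lem:level} is a version of the real variable argument of Caffarelli and Peral \cite{CP} and Shen \cite{Sh}, and we prove it with stopping radii as in Acerbi and Mingione \cite{AM}. Its use for coefficients with small mean oscillations follows \cite{BW,Sh}. Passing through the adjoint of a non-divergence operator is also a known device; see, for instance, \cite{DEK}. Behind Lemma \ref{lem:1d} is the classical fact that Sobolev spaces of order less than $1/2$ do not see boundary conditions \cite[Chapter 1]{LM}. All these steps are proved below. We use without proof only textbook facts: the Sobolev, interpolation, Poincar\'e, trace, and Hardy inequalities, the spectral theorem, the method of continuity, the Vitali covering lemma, the maximal function theorem, and the Riesz--Thorin theorem.

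The results are stated in Section \ref{sec:main}. Part 1 deals with simple coefficients. It contains the $L_2$-estimates (Section \ref{sec:L2}), the proof of \eqref{eq:key} (Section \ref{sec:RH}), and the $L_p$-estimates (Section \ref{sec:Lp}). In Part 2 we pass to BMO coefficients (Section \ref{sec:BMO}), and then to domains and lower-order terms (Section \ref{sec:dom}).

\section{Main results}\label{sec:main}

We write $x=(x_1,x')\in\bR^d$, $\bR^d_+=\{x_1>0\}$, and $\Omega_T=(-\infty,T)\times\Omega$ for $T\in(-\infty,\infty]$. Balls in $\bR^d$ and $\bR^{d-1}$ are denoted by $B_r$ and $B_r'$. A multi-index $\gamma$ is \emph{tangential} if $\gamma_1=0$. We write $(f)_Q$ for the average of $f$ over $Q$, $\langle f,g\rangle=\int f\cdot\bar g$, and $p'=p/(p-1)$. When the underlying set is clear, $\|\cdot\|_p$ is the $L_p$-norm.

Let $\Wo^m_p(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $W^m_p(\Omega)$. For the domains below, it consists of the functions whose derivatives of order less than $m$ have zero trace. Set
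\begin{align*}
\bH_p^{-l}(\Omega_T)&=\Big\{\sum_{|\alpha|\le l}D^\alpha f_\alpha:\ f_\alpha\in L_p(\Omega_T)\Big\},\\
\cW^k_p(\Omega_T)&=\big\{u\in L_p\big((-\infty,T);W^k_p(\Omega)\cap\Wo^m_p(\Omega)\big):\ u_t\in\bH^{-l}_p(\Omega_T)\big\}.
\end{align*}
Thus $\cW^m_p$ and $\cW_p^{2m}$ are the spaces $\mathcal H^m_p$ and $W^{1,2m}_p$ of \cite{DK} with the Dirichlet condition included.

Fix $\delta>0$ and $K\ge1$. The coefficients are measurable functions on $\bR^{d+1}$. Those with $|\alpha|=l$ and $|\beta|=k$ are the leading coefficients. We assume that they satisfy
\begin{equation}\label{eq:LH}
|A^{\alpha\beta}|\le\delta^{-1},\qquad
\Re\sum_{|\alpha|=l,\ |\beta|=k}\xi^{\alpha+\beta}\,(A^{\alpha\beta}\theta)\cdot\bar\theta\ge\delta|\xi|^{2m}|\theta|^2
\end{equation}
for all $\xi\in\bR^d$ and $\theta\in\bC^n$, and that the other coefficients are bounded by $K$.

\begin{assumption}[$\rho$]\label{as:A}
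For some $R_0\in(0,1]$, each leading coefficient satisfies
$$
\fint_{t-r^{2m}}^{t}\fint_{B_r(x)}\Big|A^{\alpha\beta}(\tau,y)-\fint_{B_r(x)}A^{\alpha\beta}(\tau,z)\,dz\Big|\,dy\,d\tau\le\rho
$$
whenever $(t,x)\in\bR^{d+1}$ and $0<r\le R_0$.
\end{assumption}

\begin{assumption}[$\rho_1$]\label{as:dom}
For some $R_1\in(0,1]$, each point of $\partial\Omega$ is the origin of an orthonormal coordinate system in which
\begin{equation}\label{eq:graph}
\Omega\cap B_{R_1}=\{x\in B_{R_1}:x_1>\phi(x')\},
\end{equation}
where $\phi$ has Lipschitz constant at most $\rho_1$ on $B'_{R_1}$.
\end{assumption}

We say that $\Omega$ is a $C^{2m-1,1}$ domain with norm at most $K$ if at each boundary point \eqref{eq:graph} holds with $R_1=1/K$, $D\phi(0)=0$, and $\|\phi\|_{C^{2m-1,1}}\le K$. As usual, the bound on the norm includes the size of the coordinate patches.

\begin{theorem}[Parabolic systems]\label{thm:par}
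Let $p\in(1,\infty)$ and $T\in(-\infty,\infty]$. There are positive constants $\rho$, $\rho_1$, and $N$, depending only on $d,m,n,p,\delta$, with the following property. Suppose that Assumption \ref{as:A} $(\rho)$ holds and that we are in one of the cases
\begin{enumerate}
\item[(a)] $k\in\{m,2m\}$, and $\Omega=\bR^d$ or $\Omega=\bR^d_+$;
\item[(b)] $k=m$, and $\Omega$ satisfies Assumption \ref{as:dom} $(\rho_1)$;
\item[(c)] $k=2m$, and $\Omega$ is a $C^{2m-1,1}$ domain with norm at most $K$.
\end{enumerate}
Then there is $\lambda_0\ge1$, depending only on $d,m,n,p,\delta,K,R_0$, and in case {\rm(b)} on $R_1$, such that for $\lambda\ge\lambda_0$ and $f_\alpha\in L_p(\Omega_T)$ the system \eqref{eq:main} has a unique solution $u\in\cW^k_p(\Omega_T)$. It satisfies
\begin{equation}\label{eq:est}
\sum_{|\beta|\le k}\lambda^{1-\frac{|\beta|}{2m}}\|D^\beta u\|_{L_p(\Omega_T)}
\le N\sum_{|\alpha|\le l}\lambda^{\frac{|\alpha|}{2m}}\|f_\alpha\|_{L_p(\Omega_T)}.
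\end{equation}
If $k=2m$, the term $\|u_t\|_{L_p(\Omega_T)}$ may be added to the left-hand side.
\end{theorem}

\begin{theorem}[Elliptic systems]\label{thm:ell}
In the setting of Theorem \ref{thm:par}, let the coefficients be independent of $t$. For $\lambda\ge\lambda_0$ and $f_\alpha\in L_p(\Omega)$, the system
$$
(-1)^m\cL u+\lambda u=\sum_{|\alpha|\le l}D^\alpha f_\alpha
$$
has a unique solution $u\in W^k_p(\Omega)\cap\Wo^m_p(\Omega)$, and \eqref{eq:est} holds with $\Omega$ in place of $\Omega_T$.
\end{theorem}

\begin{remark}
These statements contain the eight theorems in Section 2 of \cite{DK}. There a non-divergence operator is written as $\sum_{|\alpha|,|\beta|\le m}A^{\alpha\beta}D^\alpha D^\beta$. Collecting the terms with the same $\alpha+\beta$ brings it to our form, and changes $\delta$, $K$, $\rho$ only by factors depending on $d$ and $m$.
\end{remark}

We end this section with notation for the proofs. Unless we say otherwise, $N$ depends only on $d,m,n,\delta$ and the exponents involved. It never depends on $\lambda$ or $T$. For $\lambda>0$ and $0\le j\le 2m$, put
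$$
\nabla_ju=\big(\lambda^{\frac{j-|\beta|}{2m}}D^\beta u\big)_{|\beta|\le j},\qquad
\nabla_j^*G=\sum_{|\alpha|\le j}(-1)^{|\alpha|}\lambda^{\frac{j-|\alpha|}{2m}}D^\alpha G_\alpha .
$$
The space $\bH_p^{-l}(\Omega_T)$ is complete in the norm
\begin{align*}
\|f\|_{-l,p}&=\inf\{\|G\|_p:f=\nabla_l^*G\}\\
&=\sup\{|\langle f,\varphi\rangle|:\varphi\in C_0^\infty(\Omega_T),\ \|\nabla_l\varphi\|_{p'}\le1\},
\end{align*}
where the two expressions agree by the Hahn--Banach theorem. We call an operator $P$ \emph{invertible on $\Omega_T$ with bound $N$} if it maps $\cW^k_p(\Omega_T)$ bijectively onto $\bH^{-l}_p(\Omega_T)$ and
\begin{equation}\label{eq:inv}
\|\nabla_ku\|_p\le N\|Pu\|_{-l,p}.
\end{equation}
For the operator in \eqref{eq:main}, multiplying \eqref{eq:inv} by $\lambda^{l/(2m)}$ gives \eqref{eq:est}.

An array $A=(A^{\alpha\beta})_{|\alpha|=l,|\beta|=k}$ satisfying \eqref{eq:LH} is called \emph{admissible}, and \emph{simple} if in addition it depends only on $t$. Admissible arrays form a convex set. Define $(AU)_\alpha=(-1)^{m+l}\sum_{|\beta|=k}A^{\alpha\beta}U_\beta$ for $|\alpha|=l$, and $(AU)_\alpha=0$ for $|\alpha|<l$. Then
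$$
P_Au:=u_t+\lambda u+(-1)^m\sum_{|\alpha|=l,\ |\beta|=k}D^\alpha(A^{\alpha\beta}D^\beta u)=u_t+\lambda u+\nabla_l^*A\nabla_ku .
$$
We may assume $\delta\le d^{1-m}$. Then there is a constant admissible array $a_0$ with
$$
P_{a_0}=\partial_t+\lambda+(-1)^m(D_1^{2m}+\dots+D_d^{2m}).
$$

\part{Systems with simple coefficients}

In this part $a$ is a simple array and
$$
\Omega=I\times\bR^{d-1},\qquad I=(c,\infty),\qquad \cO=\bR\times\Omega,\qquad W=\cW_2^{2m}(\cO).
$$
We allow $c=-\infty$, so the whole space needs no separate treatment. No constant depends on $c$.

\section{$L_2$-estimates for systems with simple coefficients}\label{sec:L2}

Since $a$ does not depend on $x$, we have $P_a=\partial_t+\lambda+L_a$ with
$$
L_a=(-1)^m\sum_{|\gamma|=2m}a^\gamma(t)D^\gamma=b(t)\Lambda+L_a',\qquad \Lambda=(-1)^mD_1^{2m}.
$$
Here $L_a'$ collects the terms with $\gamma_1<2m$. Taking $\xi=(1,0,\dots,0)$ in \eqref{eq:LH} gives
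\begin{equation}\label{eq:b}
\Re\,(b(t)\theta)\cdot\bar\theta\ge\delta|\theta|^2 .
\end{equation}
With the domain $W_2^{2m}(I)\cap\Wo^m_2(I)$, the operator $\Lambda$ is nonnegative and self-adjoint in $L_2(I)$, since it is associated with the closed form $\int_I|D_1^m\varphi|^2$ on $\Wo^m_2(I)$.

\begin{lemma}\label{lem:L2}
For $\lambda>0$ the operator $P_a:W\to L_2(\cO)$ is bijective. For $u\in W$,
\begin{gather}
\|\nabla_mu\|_2\le N\|G\|_2\quad\text{if}\quad P_au=\nabla_m^*G,\label{eq:energy}\\
\|u_t\|_2+\|\nabla_{2m}u\|_2\le N\|P_au\|_2.\label{eq:strong}
\end{gather}
\end{lemma}

\begin{proof}
Integrate by parts $m$ times in $\langle L_au,u\rangle$, extend $u$ by zero, and take the Fourier transform in $x$. Since $\Re\langle u_t,u\rangle=0$, condition \eqref{eq:LH} gives $\|\nabla_mu\|_2^2\le N\Re\langle P_au,u\rangle$. This proves \eqref{eq:energy}.

Let $f=P_au$. To prove \eqref{eq:strong}, we may mollify $u$ in $x'$. Applying \eqref{eq:energy} to $u$ and to its tangential derivatives of order $m$, we get
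$$
\lambda\|u\|_2+\|D_{x'}^{2m}u\|_2\le N\|f\|_2 .
$$
Next we pair the system with $\Lambda u$. We have $\langle u,\Lambda u\rangle\ge0$, and the Fourier transform in $t$ shows that $\Re\langle u_t,\Lambda u\rangle=0$. Hence, by \eqref{eq:b},
$$
\delta\|D_1^{2m}u\|_2\le\|f\|_2+\|L_a'u\|_2 .
$$
For $j<2m$ and $\varepsilon>0$ we have the interpolation inequality
\begin{equation}\label{eq:int1}
|\xi'|^{2m-j}\|D_1^j\varphi\|_{L_2(I)}\le\varepsilon\|D_1^{2m}\varphi\|_{L_2(I)}+N(\varepsilon)|\xi'|^{2m}\|\varphi\|_{L_2(I)}.
\end{equation}
After a Fourier transform in $x'$, it bounds every derivative in $L_a'u$ by $\varepsilon\|D_1^{2m}u\|_2+N(\varepsilon)\|D_{x'}^{2m}u\|_2$. Taking $\varepsilon$ small, we obtain $\|D^{2m}u\|_2\le N\|f\|_2$. Interpolation and the system give the rest of \eqref{eq:strong}.

For $a=a_0$, the Fourier transform in $(t,x')$ gives the solution
$$
\hat u=(\mathrm i\tau+\lambda+\xi_2^{2m}+\dots+\xi_d^{2m}+\Lambda)^{-1}\hat f,
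$$
and $u\in W$ by the spectral theorem and \eqref{eq:int1}. The method of continuity gives solvability for every $a$.
\end{proof}

The formal adjoint $P_a^*=-\partial_t+\lambda+(-1)^m\sum(a^\gamma)^*D^\gamma$ is an operator of the same type after the change $t\to-t$. So Lemma \ref{lem:L2} and the results of the next section apply to it. Integrating by parts $m$ times in $x$ on each side, and once in $t$, we see that $\langle P_au,v\rangle=\langle u,P_a^*v\rangle$ for $u,v\in W$. For $j\in\{0,m,2m\}$ and $G\in C_0^\infty(\cO)$, the formulas
\begin{equation}\label{eq:S}
S_a^jG=\nabla_jP_a^{-1}\nabla^*_{2m-j}G,\qquad
(S_a^j)^*G=\nabla_{2m-j}(P_a^*)^{-1}\nabla_j^*G
\end{equation}
therefore define mutually adjoint operators. They extend to $L_2(\cO)$ with norm at most $N$. This follows from \eqref{eq:energy} if $j=m$, from \eqref{eq:strong} if $j=2m$, and from \eqref{eq:strong} for $P_a^*$ if $j=0$.

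\section{Reverse H\"older estimates in the whole space and on a half space}\label{sec:RH}

\subsection{An auxiliary result in one space dimension}

The following lemma is the main step of the proof. No boundary condition is imposed on $g$.

\begin{lemma}\label{lem:1d}
Let $\lambda\ge0$, $s\in[2,\infty)$, and $\sigma=1/(2ms)$. Suppose that $w\in\cW_2^{2m}(\bR\times I)$ vanishes for $|t|\ge4^m$ and
$$
w_t+b(t)\Lambda w+\lambda w=g\in L_2(\bR;W^1_2(I)).
$$
Then for almost every $t$ with $|t|<4^m$,
$$
\|D_1^{2m}w(t)\|_{L_s(I)}\le N\int_{-4^m}^t(t-\tau)^{\sigma-1}\|g(\tau)\|_{W^1_2(I)}\,d\tau .
$$
\end{lemma}

\begin{proof}
By the spectral theorem, the scalar operator $\Lambda$ is unitarily equivalent to multiplication by a function $\mu\ge0$. We apply this equivalence to each component, so that it commutes with $b(t)$. The system becomes a family of ordinary differential systems with homogeneous part $y'+(\mu b(t)+\lambda)y=0$. By \eqref{eq:b}, their fundamental matrices have norm at most $e^{-\delta\mu(t-\tau)}$ for $t>\tau$. Thus
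\begin{equation}\label{eq:Duh}
w(t)=\int_{-4^m}^tE(t,\tau)g(\tau)\,d\tau,
\end{equation}
where $E=E(t,\tau)$ commutes with $\Lambda$ and, with $h=(t-\tau)^{1/(2m)}\le4$,
\begin{equation}\label{eq:smooth}
\|\Lambda^jE\|_{L_2\to L_2}\le Nh^{-2mj},\qquad j=0,1,2.
\end{equation}

Let $\|\varphi\|_{W^1_2(I)}=1$, and extend $\varphi$ by zero to $\bR$. For $0<y<h$,
$$
\|\varphi(\cdot-y)-\varphi\|_{L_2(\bR)}\le y\|\varphi'\|_{L_2(I)}+y^{1/2}\sup|\varphi|\le Nh^{1/2}.
$$
Take $\eta\in C_0^\infty((0,1))$ with unit integral, and put $\varphi_h(x_1)=\int\eta(y)\varphi(x_1-hy)\,dy$. This function vanishes near the endpoint of $I$, if there is one, and so belongs to the domain of $\Lambda$. Since $\eta^{(2m)}$ has zero integral, the last inequality gives
$$
\|\varphi-\varphi_h\|_2+h^{2m}\|\Lambda\varphi_h\|_2\le Nh^{1/2}.
$$
Together with \eqref{eq:smooth}, this yields for $j=1,2$
$$
\|\Lambda^jE\varphi\|_2\le\|\Lambda^jE(\varphi-\varphi_h)\|_2+\|\Lambda^{j-1}E\Lambda\varphi_h\|_2\le Nh^{\frac12-2mj}.
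$$
By the embedding $W^{2m}_2(I)\subset L_s(I)$, rescaled by $h$,
$$
\|\Lambda E\varphi\|_s\le Nh^{\frac1s-\frac12}\big(\|\Lambda E\varphi\|_2+h^{2m}\|\Lambda^2E\varphi\|_2\big)\le Nh^{\frac1s-2m}=N(t-\tau)^{\sigma-1}.
$$
It remains to pair \eqref{eq:Duh} with $\Lambda\psi$, where $\psi\in C_0^\infty(I)$ and $\|\psi\|_{s'}\le1$, and to use this bound under the integral.
\end{proof}

\subsection{Estimates of solutions to homogeneous systems}

By a \emph{cylinder} we mean a ball $Q=Q_r(X_0)$ of the space $\cO$ with the metric
$$
\max\{|t-\tau|^{1/(2m)},|x_1-y_1|,\dots,|x_d-y_d|\}.
$$
It is the product of a time interval and a box, it is symmetric in time about its center, and $|Q|$ is comparable to $r^{d+2m}$. We write $\kappa Q=Q_{\kappa r}(X_0)$, and $Q_r=Q_r(0)$ when $0\in\cO$.

We call $v$ a \emph{null solution} in $Q_r(t_0,x_0)$ if $v$ and all its tangential derivatives belong to $W_2^{1,2m}$ of this cylinder, $P_av=0$ there, and, in case $\operatorname{dist}(x_0,\partial\Omega)<r$,
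$$
v=D_1v=\dots=D_1^{m-1}v=0\quad\text{on the face }\{x_1=c\}.
$$
Tangential derivatives of a null solution are null solutions.

\begin{proposition}\label{prop:key}
Let $\lambda\ge0$ and $0\in\cO$. Every null solution $v$ in $Q_2$ satisfies \eqref{eq:key}, with $N=N(d,m,n,\delta,s)$.
\end{proposition}

\begin{proof}
We may assume $\|v\|_{L_2(Q_2)}=1$.

\emph{Step 1: $L_2$-bounds.} By \eqref{eq:strong}, $\|D^{2m}u\|_2\le N\|P_au\|_2$ for $u\in W$, and this persists in the limit $\lambda=0$. Let $1\le r<R\le2$, and apply this inequality to $\zeta v$, where $\zeta$ is a standard cutoff between $Q_r$ and $Q_R$. The sides of the boxes have lengths between $1$ and $4$, so interpolation gives
\begin{align*}
\|D^{2m}v\|_{L_2(Q_r)}&\le N\sum_{j<2m}(R-r)^{j-2m}\|D^jv\|_{L_2(Q_R)}\\
&\le2^{-2m-1}\|D^{2m}v\|_{L_2(Q_R)}+N(R-r)^{-2m}\|v\|_{L_2(Q_R)}.
\end{align*}
Iterating along the radii $R-2^{-i}(R-r)$ removes the first term on the right. We interpolate again, and apply the result to successive tangential derivatives of $v$. For $r<2$, $j\le2m$, and tangential $\gamma$, this gives
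\begin{equation}\label{eq:tan}
\|D_1^jD^\gamma v\|_{L_2(Q_r)}\le N(r,\gamma).
\end{equation}

\emph{Step 2: higher integrability.} Put $I_r=I\cap(-r,r)$. Suppose that for some $q\in[2,\infty]$ we know that
\begin{equation}\label{eq:Hq}
\|D^\gamma v(\cdot,\cdot,x')\|_{L_q((-r^{2m},r^{2m});W_2^{2m}(I_r))}\le N(r,\gamma)
\end{equation}
for all $r\in[1,2)$, all tangential $\gamma$, and almost all $x'\in(-r,r)^{d-1}$. For $q=2$ this follows from \eqref{eq:tan} and the Sobolev embedding in $x'$.

Let $1\le r<R<2$. Take a smooth $\zeta(t,x_1)$ supported in $\{|t|<R^{2m},|x_1|<R\}$ and equal to $1$ on $\{|t|<r^{2m},|x_1|<r\}$. For almost every fixed $x'\in(-r,r)^{d-1}$, the function $w=\zeta D^\gamma v$ satisfies the hypotheses of Lemma \ref{lem:1d} with
$$
g=\zeta_tD^\gamma v+b\,(\Lambda\zeta-\zeta\Lambda)D^\gamma v-\zeta L_a'D^\gamma v ,
$$
where $\Lambda\zeta-\zeta\Lambda$ is the commutator of $\Lambda$ with multiplication by $\zeta$. Each term contains at most $2m-1$ derivatives of $v$ in $x_1$. Hence \eqref{eq:Hq}, with $R$ in place of $r$, bounds $g$ in $L_q(\bR;W_2^1(I))$. By Lemma \ref{lem:1d} and Young's convolution inequality, $D_1^{2m}w$ is bounded in $L_{\tilde q}(\bR;L_s(I))$, where
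$$
1/\tilde q=\max\{1/q-\sigma/2,\,0\}.
$$
Since $w=0$ for $|x_1|\ge2$, the Poincar\'e inequality bounds its lower derivatives in $x_1$ as well. Thus \eqref{eq:Hq} holds with $\tilde q$ in place of $q$, even with $W_s^{2m}$ in place of $W_2^{2m}$. After finitely many repetitions we reach $\tilde q=\infty$, and \eqref{eq:key} follows.
\end{proof}

\begin{corollary}\label{cor:RH}
Let $\lambda>0$, $s\in[2,\infty)$, and $0\le j\le2m$. If $Q$ is a cylinder and $v$ is a null solution in $2Q$, then
$$
(|\nabla_jv|^s)_Q^{1/s}\le N(|\nabla_jv|^2)_{2Q}^{1/2}.
$$
\end{corollary}

\begin{proof}
Translation and parabolic scaling change $a$, $c$, and $\lambda$, but not $\delta$. So we may take $Q=Q_1$. If $\lambda\ge1$, Proposition \ref{prop:key} gives
$$
\|\nabla_jv\|_{L_s(Q_1)}\le N\lambda^{\frac j{2m}}\|v\|_{L_2(Q_2)}\le N\|\nabla_jv\|_{L_2(Q_2)}.
$$
If $\lambda<1$, we replace $v$ by $e^{\lambda t}v$. It then suffices to show that, for null solutions with $\lambda=0$ and $0\le i\le2m$,
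\begin{equation}\label{eq:hom}
\|D^iv\|_{L_s(Q_1)}\le N\|D^iv\|_{L_2(Q_2)}.
\end{equation}
For $i=0$ this is contained in \eqref{eq:key}. For $i\ge1$ we subtract a polynomial.

The spatial box $C$ of $Q_2$ satisfies $(0,1)^d\subset C\subset(-2,2)^d$. Fix a nonzero $\psi\ge0$ in $C_0^\infty((0,1)^d)$, and let $\Pi$ be the orthogonal projection in $L_2(\psi\,dx)$ onto the polynomials of degree less than $i$. Then
$$
\|v(t)-\Pi v(t)\|_{W^i_2(C)}+\|\partial_t\Pi v(t)\|_{W^i_2(C)}\le N\|D^iv(t)\|_{L_2(C)}.
$$
For the first term this is the Poincar\'e inequality. For the second, write $\partial_t\Pi v=-\Pi L_av$ and integrate by parts $2m-i$ times in the integrals defining $\Pi$. Hence the time average $\pi(x)$ of $\Pi v$ satisfies
\begin{equation}\label{eq:poly}
\sum_{\nu\le i}\|D^\nu(v-\pi)\|_{L_2(Q_2)}\le N\|D^iv\|_{L_2(Q_2)}.
\end{equation}
If $c>-2$, expand $\pi=\sum_{\nu<i}(x_1-c)^\nu\pi_\nu(x')$. For $\nu<\min\{i,m\}$, the polynomial $\nu!\,\pi_\nu$ is the trace of $D_1^\nu(\pi-v)$ on $\{x_1=c\}$. By the trace inequality, its coefficients are bounded by the right-hand side of \eqref{eq:poly}. We may therefore delete these terms from $\pi$ and keep \eqref{eq:poly}. In all cases $v-\pi$ is now a null solution, and \eqref{eq:key} for $v-\pi$ gives \eqref{eq:hom}.
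\end{proof}

\section{$L_p$-estimates for systems with simple coefficients}\label{sec:Lp}

We begin with the level set lemma; compare \cite{CP,Sh,AM}.

\begin{lemma}\label{lem:level}
Let $2<p<s<\infty$, $U\in L_2(\cO)\cup L_p(\cO)$, and $0\le H\in L_p(\cO)$. Suppose that for every cylinder $Q$ there is $V\in L_2(2Q)$ such that
$$
(|V|^s)_Q^{1/s}\le N_0(|V|^2)_{2Q}^{1/2},\qquad(|U-V|^2)_{2Q}^{1/2}\le\inf_QH .
$$
Then $\|U\|_p\le N\|H\|_p$, where $N=N(d,m,p,s,N_0)$.
\end{lemma}

\begin{proof}
Let $\tau>0$, $\kappa>1$, $\varepsilon=\kappa^{1-s/2}$, and $\omega(\tau)=\int_{\{|U|>\tau\}}|U|^2$. The averages of $|U|^2$ over $Q_r(X)$ tend to zero as $r\to\infty$, uniformly in $X$. So for almost every $X$ with $|U(X)|>\tau$ there is a largest $r$ with $(|U|^2)_{Q_r(X)}=\tau^2$, and these radii are bounded. The Vitali lemma gives disjoint cylinders $Q^i$ such that the $5Q^i$ cover $\{|U|>\tau\}$ up to a null set, and
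$$
(|U|^2)_{Q^i}=\tau^2,\qquad(|U|^2)_{10Q^i}\le\tau^2 .
$$
Splitting $\int_{Q^i}|U|^2$ at the level $|U|=\tau/2$, we find $\tau^2\sum_i|Q^i|\le\frac43\omega(\tau/2)$.

Suppose that $H\le\varepsilon\tau$ at some point of $Q^i$. Then the function $V$ associated with $5Q^i$ satisfies $(|U-V|^2)_{10Q^i}\le\varepsilon^2\tau^2$, and hence $(|V|^s)_{5Q^i}\le(2N_0\tau)^s$. Where $|U|>2\kappa\tau$, either $|U|\le2|U-V|$ or $|V|>|U|/2>\kappa\tau$, so
$$
|U|^2\le4|U-V|^2+4(\kappa\tau)^{2-s}|V|^s .
$$
Thus $5Q^i$ contributes at most $N\kappa^{2-s}\tau^2|Q^i|$ to $\omega(2\kappa\tau)$. Every other $Q^i$ lies in $\{H>\varepsilon\tau\}$, and the corresponding $5Q^i$ contributes at most $N\tau^2|Q^i|$. Therefore
$$
\omega(2\kappa\tau)\le N\kappa^{2-s}\omega(\tau/2)+N\tau^2|\{H>\varepsilon\tau\}| .
$$
The integral $Y(M)=\int_0^M\tau^{p-3}\omega(\tau)\,d\tau$ is finite for $M<\infty$, and it increases to $\|U\|_p^p/(p-2)$. Multiplying the last inequality by $\tau^{p-3}$ and integrating over $(0,M)$, we get
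$$
Y(M)\le Y(2\kappa M)\le N\kappa^{p-s}Y(M)+N(\kappa)\|H\|_p^p .
$$
Choose $\kappa$ with $N\kappa^{p-s}\le1/2$, and let $M\to\infty$.
\end{proof}

Let $\cM g(X)$ be the supremum of $(|g|)_Q$ over the cylinders containing $X$. By the maximal function theorem, $\cM$ is bounded on $L_q(\cO)$ for $q>1$. From now on $\lambda>0$.

\begin{proposition}\label{prop:S}
Let $S$ be any of the operators in \eqref{eq:S}.

{\rm(i)} For $1<p<\infty$, $S$ extends to $L_p(\cO)$ with norm at most $N$.

{\rm(ii)} Let $p,s\in[2,\infty)$, $G\in L_p(\cO)$, and let $Q$ be a cylinder. Then $V=S(G1_{\cO\setminus2Q})$ satisfies
\begin{equation}\label{eq:split}
(|V|^s)_Q^{1/s}\le N(|V|^2)_{2Q}^{1/2},\qquad(|SG-V|^2)_{2Q}\le N(|G|^2)_{2Q}.
\end{equation}
\end{proposition}

\begin{proof}
We first prove (ii) for $p=2$. The second inequality follows from the $L_2$-bound of $S$. For the first, approximation and Fatou's lemma allow us to assume $G\in C_0^\infty(\cO\setminus\overline{2Q})$. Since $P_a^{-1}$ commutes with translations in $x'$, all tangential derivatives of $v=P_a^{-1}\nabla^*_{2m-j}G$ belong to $W$. So $v$ is a null solution in $2Q$, and Corollary \ref{cor:RH} applies to $S_a^jG=\nabla_jv$. For $(S_a^j)^*$ we use $P_a^*$ instead.

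Now Lemma \ref{lem:level}, with $U=SG$, $G\in L_2\cap L_p$, $s=2p$, and $H=N\cM(|G|^2)^{1/2}$, gives (i) for $p>2$. The family \eqref{eq:S} is closed under taking adjoints, so (i) holds for all $p$. By density, the extensions agree on the intersections of their domains. With (i) in hand, the proof of (ii) applies to every $p\ge2$.
\end{proof}

We write $S_a=S_a^k$ and $S_0=S_{a_0}$.

\begin{corollary}\label{cor:simple}
Let $1<p<\infty$, $T\in(-\infty,\infty]$, and $G\in L_p(\cO)$. The system $P_au=\nabla_l^*G$ in $\Omega_T$ has a unique solution $u\in\cW^k_p(\Omega_T)$, and $\nabla_ku=S_aG$ in $\Omega_T$. For any two simple arrays $a$ and $\tilde a$,
\begin{equation}\label{eq:res}
\big(1-S_a(a-\tilde a)\big)S_{\tilde a}=S_a,\qquad
\big(1-S_a^*(a-\tilde a)^*\big)S_{\tilde a}^*=S_a^* .
\end{equation}
\end{corollary}

\begin{proof}
For $G\in C_0^\infty(\cO)$ take $u=P_a^{-1}\nabla_l^*G$. It has the required zero traces, $\nabla_ku\in L_p$ by Proposition \ref{prop:S}, and $u_t\in\bH^{-l}_p$ by the system. Approximation gives existence for all $G\in L_p$.

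For uniqueness, let $u\in\cW^k_p(\Omega_T)\subset\cW^m_p(\Omega_T)$ and $P_au=0$. Given $F\in C_0^\infty(\Omega_T)$, let $v=(P_a^*)^{-1}F\in W$. Choose $T_1<T$ with $F=0$ for $t>T_1$. Pairing $P_a^*v$ with $v$ over $\{t>T_1\}$ shows that $v=0$ there. The bound for $(S_a^m)^*$ in $L_{p'}$ shows that $v\in\cW^m_{p'}(\cO)$. Therefore
$$
\langle u,F\rangle=\langle u,P_a^*v\rangle=\langle P_au,v\rangle=0,
$$
where the integration by parts in $t$ is justified by mollifying $v$ in $t$. Hence $u=0$.

If $P_{\tilde a}u=\nabla_l^*G$ in $\cO$, then $P_au=\nabla_l^*(G+(a-\tilde a)\nabla_ku)$. This gives the first identity in \eqref{eq:res}. Exchanging $a$ and $\tilde a$ in it and taking adjoints gives the second.
\end{proof}

\part{Systems with BMO coefficients}

No further regularity of solutions is needed. We first treat coefficients whose mean oscillations are small at every scale. One partition of unity then accounts for the radius $R_0$, the lower-order terms, and the shape of the domain.

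\section{$L_p$-estimates in the whole space and on a half space}\label{sec:BMO}

For a time interval $J$ and a set $C\subset\bR^d$, put
$$
\osc(A,J\times C)=\fint_J\fint_C\fint_C|A(t,x)-A(t,y)|\,dx\,dy\,dt .
$$
If $J\subset J'$ and $C\subset C'$, with comparable measures, then $\osc(A,J\times C)\le N\osc(A,J'\times C')$. For $\Omega=\bR^d$ or $\bR^d_+$, let $[A]_\Omega$ be the supremum of $\osc(A,Q)$ over all cylinders of $\cO=\bR\times\Omega$.

\begin{proposition}\label{prop:BMO}
Let $\Omega=\bR^d$ or $\bR^d_+$, and $1<p<\infty$. There is $\rho_0=\rho_0(d,m,n,p,\delta)>0$ such that, if $A$ is admissible and $[A]_\Omega\le\rho_0$, then $P_A$ is invertible on $\Omega_T$ with bound $N$ for all $\lambda>0$ and $T\in(-\infty,\infty]$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to an equation in $L_p$.} We replace $A$ by $a_0$ for $t\ge T$, which does not increase $[A]_\Omega$. Let $G\in L_p(\Omega_T)$, extended by zero. The system $P_Au=\nabla_l^*G$ in $\Omega_T$ can be written as
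$$
P_{a_0}u=\nabla_l^*\big(G-(A-a_0)\nabla_ku\big).
$$
If $u\in\cW^k_p(\Omega_T)$ solves it, then by Corollary \ref{cor:simple} the function $U=S_0(G-(A-a_0)\nabla_ku)$ equals $\nabla_ku$ in $\Omega_T$. Since $A-a_0=0$ for $t\ge T$, it follows that
\begin{equation}\label{eq:fix}
\big(1+S_0(A-a_0)\big)U=S_0G\quad\text{in }\cO.
\end{equation}
Conversely, if $U\in L_p(\cO)$ satisfies \eqref{eq:fix}, the solution of $P_{a_0}u=\nabla_l^*(G-(A-a_0)U)$ has $\nabla_ku=U$ and solves the system. So it suffices to invert $1+S_0(A-a_0)$ on $L_p(\cO)$, with an inverse of norm at most $N$.

\emph{Step 2: a large exponent.} Let $p_1=p+p'\ge4$, $U\in L_{p_1}(\cO)$, and $F=U+S_0(A-a_0)U$. Given a cylinder $Q$, write $2Q=J\times C$ and put $a(t)=\fint_CA(t,y)\,dy$. This array is simple, and $(|A-a|)_{2Q}\le\rho_0$. Applying $1-S_a(a-a_0)$ to the definition of $F$ and using \eqref{eq:res}, we find
$$
F-U=S_aG_Q,\qquad G_Q=(a-a_0)F+(A-a)U .
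$$
By H\"older's inequality and the boundedness of the coefficients,
$$
(|G_Q|^2)_{2Q}^{1/2}\le N(|F|^2)_{2Q}^{1/2}+N\rho_0^{1/6}(|U|^3)_{2Q}^{1/3}.
$$
In view of \eqref{eq:split}, Lemma \ref{lem:level} applies to $F-U$ with the exponents $p_1$ and $s=2p_1$, and with
$$
H=N\cM(|F|^2)^{1/2}+N\rho_0^{1/6}\cM(|U|^3)^{1/3}.
$$
Hence $\|U\|_{p_1}\le N\|F\|_{p_1}+N\rho_0^{1/6}\|U\|_{p_1}$, and for small $\rho_0$ the last term is absorbed. The same estimate holds with $a_0+\theta(A-a_0)$, $0\le\theta\le1$, in place of $A$. By the method of continuity, the operators
$$
Z_\theta=1+\theta S_0(A-a_0)
$$
are invertible on $L_{p_1}$, with inverses of norm at most $N$.

\emph{Step 3: duality and interpolation.} Step 2 used only Proposition \ref{prop:S} and \eqref{eq:res}, which hold for the adjoints too. Thus $1+\theta S_0^*(A-a_0)^*$ is invertible on $L_{p_1}$, and its adjoint $1+\theta(A-a_0)S_0$ is invertible on $L_{p_1'}$. The identity
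$$
(1+XY)^{-1}=1-X(1+YX)^{-1}Y
$$
shows that $Z_\theta$ is invertible on $L_{p_1'}$, again with a uniform bound. Having the a priori estimate in both norms, we can apply the method of continuity in $L_{p_1}\cap L_{p_1'}$. So the two inverses of $Z_1$ agree on this space. Since $p_1'<p<p_1$, the Riesz--Thorin theorem extends them to an operator of norm at most $N$ on $L_p$. By density, this is the inverse of $Z_1$ on $L_p$.
\end{proof}

\section{Systems on a bounded domain and proofs of the main results}\label{sec:dom}

We first transfer Proposition \ref{prop:BMO} to the region above a graph. The change of variables is weighted by the square root of its Jacobian, so that it preserves both the term $u_t$ and the divergence structure.

\begin{lemma}\label{lem:flat}
Let $\Omega=\{x_1>\phi(x')\}$, where $\phi$ has Lipschitz constant at most $\rho_1$ on $\bR^{d-1}$. If $k=2m$, assume also that $\phi\in C^{2m-1,1}_{\mathrm{loc}}$ and $|D^j\phi|\le K_1$ for $2\le j\le2m$. Let $A$ be admissible, and let $\rho_1$ and $[A]_{\bR^d}$ be sufficiently small, depending only on $d,m,n,p,\delta$. Then $P_A$ is invertible on $\Omega_T$ with bound $N$ for all $\lambda\ge\lambda_1(d,m,n,p,\delta,K_1)$.
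\end{lemma}

\begin{proof}
For $y\in\bR^d_+$ put
$$
\tilde\phi(y)=\phi(y')\quad\text{if }k=2m,\qquad
\tilde\phi(y)=\int\eta(z')\phi(y'-y_1z')\,dz'\quad\text{if }k=m,
$$
where $\eta\in C_0^\infty(B_1')$ has unit integral. In both cases $|D\tilde\phi|\le N\rho_1$. For small $\rho_1$, the map $\Psi(y)=(y_1+\tilde\phi(y),y')$ takes $\bR^d_+$ onto $\Omega$, and $\Psi$ and $\Psi^{-1}$ have Lipschitz constants at most $2$. So $\tilde A=A\circ\Psi$ satisfies \eqref{eq:LH} and $[\tilde A]_{\bR^d_+}\le N[A]_{\bR^d}$, and Proposition \ref{prop:BMO} applies to $P_{\tilde A}$ on the half space.

The Jacobian of $\Psi$ is $\vartheta=1+D_1\tilde\phi$. The operator $\cJ u=\vartheta^{1/2}\,u\circ\Psi$ is an isomorphism of the $L_q$-spaces, preserves $\langle\cdot,\cdot\rangle$, and commutes with $\partial_t$. By the chain rule,
\begin{equation}\label{eq:chain}
\cJ D_i\cJ^{-1}=D_i+g_iD_1+h_i,
\end{equation}
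where $g_i=-\vartheta^{-1}D_i\tilde\phi$ and $h_i=\vartheta^{1/2}(D_i+g_iD_1)(\vartheta^{-1/2})$. We claim that for $\lambda\ge1$, $q\in\{p,p'\}$, and $u\in W^k_q(\Omega)\cap\Wo^m_q(\Omega)$,
\begin{equation}\label{eq:comm}
\|\cJ\nabla_ku-\nabla_k\cJ u\|_q\le\varepsilon\|\nabla_k\cJ u\|_q,\qquad\varepsilon=N\rho_1+N(K_1)\lambda^{-\frac1{2m}}.
\end{equation}

If $k=2m$, then $\vartheta=1$ and $h_i=0$, and the $C^{2m-1,1}$ change of variables preserves the Sobolev spaces involved. Multiplying the operators \eqref{eq:chain}, we get for $|\beta|\le2m$
$$
|\cJ D^\beta u-D^\beta\cJ u|\le N\rho_1|D^{|\beta|}\cJ u|+N(K_1)\sum_{j<|\beta|}|D^j\cJ u|,
$$
which gives \eqref{eq:comm}.

If $k=m$, let one derivative fall on $\phi$ and the others on the kernel. This gives $|D^j\tilde\phi|\le N(j)\rho_1y_1^{1-j}$ for $j\ge1$. Hence $|D^jg_i|+y_1|D^jh_i|\le N(j)\rho_1y_1^{-j}$ for $j\ge0$, and for $|\beta|\le m$
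$$
|\cJ D^\beta u-D^\beta\cJ u|\le N\rho_1\sum_{j\le|\beta|}y_1^{j-|\beta|}|D^j\cJ u| .
$$
The operator $\cJ$ maps $C_0^\infty(\Omega)$ onto $C_0^\infty(\bR^d_+)$. For $w\in C_0^\infty(\bR^d_+)$, Hardy's inequality gives $\|y_1^{-i}w\|_q\le N\|D_1^iw\|_q$. This proves \eqref{eq:comm} on $C_0^\infty(\Omega)$. For $\varepsilon\le1/2$ it follows that $\|\nabla_mu\|_q$ and $\|\nabla_m\cJ u\|_q$ are comparable. By density, $\cJ$ maps $\Wo^m_q(\Omega)$ onto $\Wo^m_q(\bR^d_+)$, and the claim follows.

Inequality \eqref{eq:comm} also holds with $l$ in place of $k$, because $l=k$ or $l=0$. So the formula $\langle\cJ f,\cJ\varphi\rangle=\langle f,\varphi\rangle$ extends $\cJ$ to an isomorphism of the spaces $\bH_p^{-l}$, with bounds $N$ in both directions. Consequently $\cJ$ is also a bijection of the spaces $\cW^k_p$. For $u\in\cW^k_p(\Omega_T)$ and a test function $\varphi$,
$$
\langle\cJ P_Au-P_{\tilde A}\cJ u,\cJ\varphi\rangle
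=\langle\tilde A\cJ\nabla_ku,\cJ\nabla_l\varphi\rangle-\langle\tilde A\nabla_k\cJ u,\nabla_l\cJ\varphi\rangle .
$$
By \eqref{eq:comm}, this is at most $N\varepsilon\|\nabla_k\cJ u\|_p\|\nabla_l\cJ\varphi\|_{p'}$ in absolute value. Thus $\cJ P_A\cJ^{-1}P_{\tilde A}^{-1}$ differs from the identity on $\bH^{-l}_p$ by an operator of norm at most $N\varepsilon$. The lemma follows once $N\varepsilon\le1/2$.
\end{proof}

An orthogonal change of the spatial coordinates preserves the form of $P_A$, and changes $\delta$, $[A]_{\bR^d}$, and the norms only by factors depending on $d$ and $m$. So the lemma also holds for any image of $\Omega$ under a rigid motion.

\begin{proof}[Proof of Theorem \ref{thm:par}]
Let $P=\partial_t+(-1)^m\cL+\lambda$, let $A$ be the array of its leading coefficients, and take $\rho_1$ from Lemma \ref{lem:flat}. Below, $r_0$, $K_1$, and $N_1$ may depend on all the quantities allowed for $\lambda_0$.

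\emph{Step 1: the local problems.} There is $r_0>0$ such that, in the ball of radius $r_0$ about any boundary point, $\Omega$ coincides with a domain covered by Lemma \ref{lem:flat}. In case (a) this is clear. In case (b), take $r_0=R_1$ and extend $\phi$ with the same Lipschitz constant. In case (c), replace $\phi$ by $\chi(x'/r_0)\phi(x')$, where $\chi\in C_0^\infty(B_2')$ equals $1$ on $B_1'$. Since $\phi(0)=0$ and $D\phi(0)=0$, the new function has Lipschitz constant at most $NKr_0\le\rho_1$ for small $r_0$.

Choose real functions $\zeta_i\in C_0^\infty(J_i\times B^i)$, translates of a single function, with $\sum_i\zeta_i^2=1$ on $\bR^{d+1}$. Here the $J_i$ are intervals of length $\rho R_0^{2m}$, the $B^i$ are balls of diameter $r_0$, and each point lies in at most $N(d)$ of the sets $J_i\times B^i$. We keep only the indices with $B^i\cap\Omega\ne\emptyset$. For each of them there is a domain $\Omega^i$, either $\bR^d$ or one covered by Lemma \ref{lem:flat}, with $\Omega^i\cap B^i=\Omega\cap B^i$.

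Let $A_i=A$ for $t\in J_i$, and $A_i=a_0$ otherwise. Then
$$
[A_i]_{\bR^d}\le N\rho .
$$
Indeed, for cylinders of radius $r\le R_0/(2\sqrt d)$ the bound follows from Assumption \ref{as:A}. For larger ones the oscillation is at most $N|J_i|r^{-2m}\le N\rho$. We now fix $\rho$ so small that Proposition \ref{prop:BMO} and Lemma \ref{lem:flat} apply. For $\lambda\ge\lambda_1$, each $P_i:=P_{A_i}$ is then invertible on $\Omega^i_T$ with bound $N$.

\emph{Step 2: patching.} For $f\in\bH^{-l}_p(\Omega_T)$ put
$$
\cR f=\sum_i\zeta_iP_i^{-1}(\zeta_if).
$$
Let $1_i$ be the indicator of $J_i\times B^i$. For large $\lambda$, the Leibniz rule gives $|\nabla_k(\zeta_iv)|\le N1_i|\nabla_kv|$, and $\zeta_i\nabla_l^*G=\nabla_l^*G_i$ with $|G_i|\le N1_i|G|$. Summing $p$th powers and using the bounded overlap, we get
\begin{equation}\label{eq:R}
\|\nabla_k\cR f\|_p^p\le N\sum_i\|\nabla_kP_i^{-1}(\zeta_if)\|_p^p\le N\|f\|_{-l,p}^p .
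\end{equation}
Moreover, for $u\in\cW^k_p(\Omega_T)$,
\begin{align*}
P\cR f-f&=\sum_i(P\zeta_i-\zeta_iP_i)P_i^{-1}(\zeta_if),\\
\cR Pu-u&=\sum_i\zeta_iP_i^{-1}(\zeta_iP-P_i\zeta_i)u .
\end{align*}
The leading coefficients of $P$ and $P_i$ agree on $J_i\times B^i$. So $(P\zeta_i-\zeta_iP_i)v$ and $(\zeta_iP-P_i\zeta_i)v$ are sums of terms $D^\alpha(gD^\beta v)$ with
$$
|\alpha|\le l,\qquad|\beta|\le k,\qquad|\alpha|+|\beta|<2m,\qquad|g|\le N_11_i .
$$
Each such term equals $\nabla_l^*G$ with $|G|\le N_1\lambda^{-1/(2m)}1_i|\nabla_kv|$. Summing as before, we obtain
$$
\|P\cR f-f\|_{-l,p}\le N_1\lambda^{-\frac1{2m}}\|f\|_{-l,p},\qquad
\|\nabla_k(\cR Pu-u)\|_p\le N_1\lambda^{-\frac1{2m}}\|\nabla_ku\|_p .
$$
In particular $(\cR f)_t\in\bH_p^{-l}(\Omega_T)$, so $\cR f\in\cW^k_p(\Omega_T)$.

Choose $\lambda_0$ so large that all the above holds and $N_1\lambda_0^{-1/(2m)}\le1/2$. The first inequality shows that $P\cR$ is invertible on $\bH^{-l}_p(\Omega_T)$, which gives existence. The second, together with \eqref{eq:R}, gives \eqref{eq:inv}, and hence uniqueness and \eqref{eq:est}. If $k=2m$, the bound for $u_t$ follows from the system.
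\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
Let $L=(-1)^m\cL+\lambda$. Take a real $\zeta\in C_0^\infty(\bR)$ with $\int\zeta^2=1$. Given $u\in W^k_p(\Omega)\cap\Wo^m_p(\Omega)$, apply \eqref{eq:est} with $T=\infty$ to $\zeta(t/M)u(x)$, divide by $M^{1/p}$, and let $M\to\infty$. The term containing $\zeta'$ disappears in the limit, and we obtain the elliptic estimate. Hence $L$ is injective and has closed range in the space of distributions $f=\sum_{|\alpha|\le l}D^\alpha f_\alpha$, $f_\alpha\in L_p(\Omega)$, with the quotient norm.

For such an $f$, let $v\in\cW_p^k(\Omega_\infty)$ solve $v_t+Lv=\zeta(t/M)f$, and put $u_M=M^{-1}\int\zeta(t/M)v(t)\,dt$. Then $u_M\in W^k_p(\Omega)\cap\Wo^m_p(\Omega)$ and
$$
Lu_M-f=M^{-2}\int\zeta'(t/M)v(t)\,dt .
$$
By \eqref{eq:est}, $\|v\|_p=O(M^{1/p})$. H\"older's inequality then shows that the right-hand side is $O(M^{-1})$ in $L_p(\Omega)$. So the range of $L$ is also dense, which completes the proof.
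\end{proof}

\end{document}
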